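\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\boxtimes}

\begin{document}
\title{Graph Wreath Products and Tensor Categories of Bimodules over the Hyperfinite Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a countable group act on a graph, and attach to each orbit of vertices a tensor category of bimodules over the hyperfinite $\text{II}_1$ factor $R$.
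We show that the graph wreath product is again a full category of $R-R$ bimodules.
No amenability or approximation property is asked of the categories, the group or the stabilizers.
In particular the categories realized over $R$ are closed under graph products and free wreath products.
The bimodules are obtained from a sequence of partitions of unity and the nilpotent quotients of a right-angled Artin group.
\end{abstract}
\tableofcontents

\section{Introduction}

Say that a unitary tensor category is \emph{realized} over a $\text{II}_1$ factor if it is equivalent to a full category of bifinite bimodules over that factor.
Every countably generated one is realized over $L(\mathbb F_\infty)$ \cite{BHP}.
Over the hyperfinite factor $R$ much less is known.
Amenable categories are realized over $R$ \cite{P94,HY}, and for the $A_n$ categories Jones and Yang \cite{JY} gave a direct construction from Motzkin diagrams.
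They also point out that their bimodules become reducible once the loop parameter is large, which is where amenability is lost.
Beyond amenability, Wan and Wu \cite{WW} recently obtained irreducible hyperfinite subfactors of every index at least $16$.

For a countable group the question is easy, because of the Bernoulli shift.
Behind this is the fact that two actions of a group have a diagonal tensor product.
Two actions of a tensor category have nothing of the kind, so even the simplest ways of building new categories from old ones are not obviously available over $R$.
Deligne products and ordinary wreath products are available, as they act on tensor products of copies of $R$.
So are free products: Vaes \cite{V09}, extending a result for groups in \cite{IPP}, showed that two countable families of $R-R$ bimodules become free after one of them is conjugated by a generic automorphism.

Generic conjugation has two drawbacks.
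It destroys any commutation relations we would like to keep, and it destroys symmetry.
Suppose, for instance, that $\cC$ is the Fibonacci category and that $\Lambda$ is a subgroup of a countable group $\Gamma$.
We ask for an outer action of $\Gamma$ on $R$ and a copy of $\cC$ which commutes with $\Lambda$ and satisfies no other relation.
This copy has to be free from all its translates, and $\Lambda$ may permute these with infinite orbits.
Since $\Lambda$ is an arbitrary group, we can neither average over it nor approximate its action by finite ones.

Our result covers all these constructions at once.
Let $\Gamma$ act on a graph $\cG$ and put a category $\cC_v$ at each vertex, the same along each orbit.
In the \emph{graph wreath product} the categories at adjacent vertices commute, $\Gamma$ permutes the $\cC_v$, and there are no further relations.
We prove that \emph{if every $\cC_v$ is realized over $R$, then so is the graph wreath product} (Theorem \ref{main}).
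A complete graph gives the ordinary wreath product.
A graph without edges and the trivial group give the free product.
As far as we know, the result is new both for graph products with $\Gamma$ trivial and for the example above.

The idea is the following.
Start with the categories acting on different tensor factors, so that they all commute.
A nontrivial irreducible bimodule almost never preserves the blocks of a suitable partition of unity $p_1,\dots,p_N$.
We conjugate the category at $v$ by $\sum_j p_j\otimes a_v^j$, where $a_v$ is the generator at $v$ of the right-angled Artin group of $\cG$.
A tensor product of bimodules then writes a word in the $a_v$, and a reduced product writes a nontrivial word.
The Artin group is usually not amenable, so its group algebra cannot be put inside $R$.
But each stage needs only finitely many words, and these survive in a nilpotent quotient.
The terms of the lower central series are characteristic subgroups, so the whole construction is invariant under $\Gamma$ without any averaging.

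The partitions come from Popa's local quantization \cite{P94}.
Passing to an amenable quotient by a characteristic subgroup is an old device, used over $R$ by Jones \cite{J79} to realize $3$-cocycles.
Graph products of groups are due to Green \cite{Gr}; see \cite{KM} for graph wreath products of groups and \cite{CF} for graph products of operator algebras.

We should say what is not proved here.
The main open questions are whether every countably generated unitary tensor category is realized over $R$, and whether an irreducible subfactor of $R$ can have an index which is not the square norm of a graph \cite{J83,P23}.
We settle neither.
Ours is a permanence theorem, and the dimensions of the irreducible bimodules we obtain are products of the dimensions we start with.

\section{Graph Wreath Products}

In this section we fix notation for bimodules, define the category, and state the theorem.

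\subsection{Bimodules over $\text{II}_1$ factors}

Let $M$ be a $\text{II}_1$ factor with trace $\tr$.
We write $\Bim(M)$ for the category of bifinite $M-M$ bimodules and $\bx$ for the tensor product over $M$.
In a bifinite bimodule the left bounded and the right bounded vectors are the same, and they form a dense subspace.
For such a vector $\xi$ let $\|\xi\|_b$ be the least constant with
\[
\|x\xi\|\le\|\xi\|_b\|x\|_2,\qquad \|\xi x\|\le\|\xi\|_b\|x\|_2\qquad(x\in M).
\]
We will use the standard inequalities
\begin{equation}\label{bounds}
\|\xi\bx\eta\|\le\|\xi\|_b\|\eta\|,\qquad \|\xi\bx\eta\|\le\|\xi\|\,\|\eta\|_b,\qquad \|x\xi y\|_b\le\|x\|\,\|\xi\|_b\,\|y\|.
\end{equation}
The right inner product $\langle\eta|\xi\rangle\in M$ is defined by $\tr(\langle\eta|\xi\rangle y)=\langle\xi y,\eta\rangle$.
A vector $\xi$ is \emph{central} if $x\xi=\xi x$ for all $x\in M$.
The central vectors of $X$ correspond to $\Hom(L^2(M),X)$, so an irreducible bimodule other than $L^2(M)$ has none except $0$.

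For $\theta\in\Aut(M)$ let $X^\theta$ be $X$ with the actions $x\cdot\xi\cdot y=\theta(x)\xi\theta(y)$.
It has the same bounded vectors as $X$, with the same bounds.
If $\theta=\Ad U$, then $\xi\mapsto U^*\xi U$ is a unitary bimodule map from $X^\theta$ onto $X$.

\begin{lemma}\label{cont}
Let $\xi_i,\eta_i\in X_i$ be bounded vectors for $1\le i\le r$, and let $x,y\in M$.
Put $\xi=\xi_1\bx\dots\bx\xi_r$ and $\eta=\eta_1\bx\dots\bx\eta_r$ in $X_1^{\theta_1}\bx\dots\bx X_r^{\theta_r}$.
Then $\langle x\cdot\xi,\eta\cdot y\rangle$ is a continuous function of $(\theta_1,\dots,\theta_r)$ for the topology of pointwise $\|\cdot\|_2$-convergence.
\end{lemma}
\begin{proof}
The map $\Phi_i(z)=\langle\eta_i|z\xi_i\rangle$ extends to an operator on $L^2(M)$ of norm at most $\|\xi_i\|_b\|\eta_i\|_b$.
The inner product in question is
\[
\tr\big((\theta_r^{-1}\Phi_r\theta_r)\cdots(\theta_1^{-1}\Phi_1\theta_1)(x)\,y^*\big).
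\]
Automorphisms are unitaries on $L^2(M)$, and on unitaries the inverse is strongly continuous.
\end{proof}

\subsection{Words on a Graph}

Let $\cG$ be a graph without loops on a nonempty countable vertex set $V$.
Its right-angled Artin group is
\[
A=\langle a_v,\ v\in V\mid a_va_w=a_wa_v\text{ if $v$ and $w$ are adjacent}\rangle.
\]
A sequence $(v_1,\dots,v_r)$ of vertices is \emph{reduced} if between any two occurrences of a vertex $v$ there is a vertex which is neither equal nor adjacent to $v$.
A \emph{shuffle} is a succession of interchanges of consecutive entries which are adjacent in $\cG$.
We need two known facts.

\begin{enumerate}
\item \emph{Normal form} \cite{Gr}.
Consider expressions $a_{v_1}^{c_1}\cdots a_{v_r}^{c_r}$ with $(v_1,\dots,v_r)$ reduced and all $c_i\neq0$.
Two of them are equal in $A$ only if they differ by a shuffle.
In particular such an expression is not the identity when $r\ge1$.
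\item \emph{Residual nilpotence} \cite{DK}.
The terms $\gamma_k(A)$ of the lower central series have trivial intersection.
The case of an infinite graph follows from the finite one, since $A$ retracts onto the group of any finite induced subgraph.
\end{enumerate}

\begin{definition}
A sequence $(v_1,\dots,v_r)$ with $r\ge1$ is \emph{essential} if $a_{v_1}^{c_1}\cdots a_{v_r}^{c_r}\neq e$ for all nonzero integers $c_1,\dots,c_r$.
\end{definition}

By the normal form, every nonempty reduced sequence is essential.

\subsection{The Category $\cW$}

Let $\Gamma$ be a group acting on $\cG$ by automorphisms.
We assume only that $\Gamma$ acts faithfully on some countable set $\Omega$.
Thus $\Gamma$ can be any countable group, and it can also be an uncountable subgroup of $\Aut(\cG)$.
For each $v\in V$ let $\cC_v$ be a full subcategory of $\Bim(R)$, closed under tensor products, conjugates, finite sums and summands, with countably many isomorphism classes.
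We assume $\cC_{gv}=\cC_v$ for $g\in\Gamma$.

Let $R_v$ be a copy of $R$ for each $v$, and let $B=\bigotimes_\Omega R$.
Put
\begin{equation}\label{factor}
M=\Big(\bigotimes_{v\in V}R_v\Big)\otimes B\otimes Q,
\end{equation}
where $Q$ is an auxiliary $\text{II}_1$ factor with an action of $\Gamma$, to be chosen in Section 3.1.
The group $\Gamma$ permutes the $R_v$ and the tensor factors of $B$.
We denote the resulting action on $M$ by $\alpha$, and we write $M=R_v\otimes M^{(v)}$.

A \emph{letter} is either a pair $(v,X)$ with $X\in\cC_v$, or an element $g\in\Gamma$.
A \emph{word} is a finite sequence of letters.
We attach an $M-M$ bimodule to each letter.
First,
\[
H(v,X)=X\otimes L^2(M^{(v)}).
\]
Its vectors $\xi\otimes1$, with $\xi\in X$ bounded, are called \emph{pure}.
Next, $H(g)$ is $L^2(M)$ with the actions $x\cdot\xi\cdot y=x\xi\alpha_g(y)$, and $1_g$ is its trace vector.
For a word $\bw$, let $H(\bw)$ be the tensor product of the bimodules of its letters, with $H(\emptyset)=L^2(M)$.
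The following bimodule maps are called \emph{elementary}.

\begin{enumerate}
\item[(E1)] The maps $T\otimes1:H(v,X)\to H(v,Y)$ for $T\in\Hom(X,Y)$.
\item[(E2)] The canonical unitaries $H(v,X)\bx H(v,Y)\to H(v,X\bx Y)$ and $H(v,L^2(R))\to L^2(M)$.
\item[(E3)] For \emph{adjacent} $v,w$, the unitary $H(v,X)\bx H(w,Y)\to H(w,Y)\bx H(v,X)$ which sends $\xi\bx\eta$ to $\eta\bx\xi$ for pure $\xi,\eta$.
\item[(E4)] The canonical unitaries $H(g)\bx H(h)\to H(gh)$ and $H(e)\to L^2(M)$, and the unitary
\[
H(g)\bx H(v,X)\to H(gv,X)\bx H(g),\qquad 1_g\bx\xi\mapsto\alpha_g(\xi)\bx1_g.
\]
Here $\alpha_g(\xi)=(\mathrm{id}_X\otimes\alpha_g)\xi$.
\end{enumerate}

\begin{definition}
The \emph{graph wreath product} $\cW$ is the following category.
Its objects are words, multiplied by juxtaposition.
Its morphisms are the bimodule maps obtained from elementary maps and identities by tensor products, compositions, adjoints and linear combinations.
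We then add direct sums and split the projections.
When $\Gamma$ is trivial, $\cW$ is the \emph{graph product} of the $\cC_v$.
\end{definition}

The conjugate equations for a letter are solved by maps of type (E1), (E2) and (E4).
So $\cW$ is a unitary tensor category.
Its morphisms all come from the ordinary wreath product, in which all the $\cC_v$ commute.
It therefore depends only on $\cG$, the action of $\Gamma$ and the abstract categories $\cC_v$, and not on $B$, $Q$ or the given realizations.

The functor $H$ is faithful.
It is usually not full, because the flip in (E3) is a bimodule map for nonadjacent vertices as well.
Our task is to remove these unwanted morphisms.

We call a word $(v_1,X_1)\cdots(v_r,X_r)$ \emph{reduced}, or \emph{essential}, if its sequence of vertices is so and every $X_i$ is irreducible and not isomorphic to $L^2(R)$.

\begin{theorem}\label{main}
There is a fully faithful unitary tensor functor $K:\cW\to\Bim(R)$.
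The irreducible objects of $\cW$ are the words $\bw g$ with $\bw$ reduced, possibly empty, and $g\in\Gamma$.
Two of them, $\bw g$ and $\bw'g'$, are isomorphic if and only if $g=g'$ and $\bw,\bw'$ agree up to a shuffle and isomorphisms of their letters.
\end{theorem}

\begin{lemma}\label{decomp}
In $\cW$, every word is isomorphic to a finite direct sum of words $\bw g$ with $\bw$ reduced.
\end{lemma}
\begin{proof}
By (E4) we collect the group letters on the right.
By (E1) and (E2) we decompose the other letters into irreducible ones and delete those which are trivial.
If a summand is not reduced, then two of its letters lie at the same vertex $v$ and all letters between them lie at neighbors of $v$.
By (E3) and (E2) we can bring these two together and fuse them.
The word becomes shorter, and we conclude by induction.
\end{proof}

\section{The $\text{II}_1$ Factor and a Family of Automorphisms}

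Given $\theta=(\theta_v)_{v\in V}$ in $\Aut(M)$, put
\[
K_\theta(v,X)=H(v,X)^{\theta_v},\qquad K_\theta(g)=H(g),
\]
and extend $K_\theta$ to words by tensor products.
This section proves the following, for the factor $M$ specified below.

\begin{theorem}\label{aut}
There are unitaries $U_{v,n}\in M$, for $v\in V$ and $n\ge1$, with the following properties.
\begin{enumerate}
\item $U_{v,n}\in R_v\odot Q^v$, an algebraic tensor product, where $Q^v\subset Q$ is an abelian $*$-algebra.
The algebras $Q^v$ and $Q^w$ commute if $v$ and $w$ are adjacent.
\item $\alpha_g(U_{v,n})=U_{gv,n}$ for all $g\in\Gamma$.
\item $\Ad U_{v,n}$ converges pointwise to an automorphism $\theta_v$ of $M$.
\item For every essential word $\bw$, the bimodule $K_\theta(\bw)$ has no nonzero central vector.
\end{enumerate}
\end{theorem}

\subsection{The Factor $M$}

For $k\ge1$ let $A_k=A/\gamma_{k+1}(A)$, a countable nilpotent group.
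Let
\[
Q_k=\Big(\bigotimes_{A_k}R\Big)\rtimes A_k,\qquad Q=\bigotimes_{k\ge1}Q_k,
\]
where $A_k$ acts by the Bernoulli shift.
This action is outer and $A_k$ is amenable, so $Q_k$ is an injective $\text{II}_1$ factor.
By Connes' theorem \cite{C76}, $Q_k\cong R$.
Hence the factor $M$ of (\ref{factor}) is isomorphic to $R$.

For $a\in A$, let $\lambda_k(a)\in Q_k$ be the canonical unitary of the image of $a$ in $A_k$.
Let $Q^v$ be the $*$-algebra generated by the $\lambda_k(a_v)$, $k\ge1$.
It is abelian, and it commutes with $Q^w$ when $w$ is adjacent to $v$.

The group $\Gamma$ acts on $A$ by $a_v\mapsto a_{gv}$, and this action passes to each $A_k$.
An automorphism of $A_k$ induces one of $Q_k$, by permuting both the tensor factors and the canonical unitaries.
This defines the action of $\Gamma$ on $Q$, and $\alpha_g(\lambda_k(a_v))=\lambda_k(a_{gv})$.

Finally, let $y_k\in Q_k$ be a unitary of trace zero in the copy of $R$ indexed by the identity of $A_k$.
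If $a,b\in A$ have nontrivial images in $A_k$, then
\begin{equation}\label{orth}
\langle y_k\lambda_k(a),\lambda_k(b)y_k\rangle=\tr\big(y_k^*\lambda_k(b)^*y_k\lambda_k(a)\big)=0.
\end{equation}
Indeed, if the images differ this is the trace of an element of nontrivial degree in the crossed product.
If they agree, it is the trace of a product of two elements of trace zero in different tensor factors.

\subsection{A Sequence of Partitions}

The next lemma is a form of local quantization \cite{P94}.
We include the proof in the form we need.

\begin{lemma}\label{lq}
Let $L$ be an $R-R$ bimodule, not necessarily bifinite, with no nonzero central vector.
Let $D\subset R$ be a finite dimensional subfactor, $\eta\in L$ and $\varepsilon>0$.
Then there are projections $p_1,\dots,p_N\in D'\cap R$ with rational traces and sum $1$ such that $\|\sum_jp_j\eta p_j\|<\varepsilon$.
\end{lemma}
\begin{proof}
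First, for any nonzero projection $p\in R$, the $pRp$-bimodule $pLp$ has no nonzero central vector.
Suppose $\zeta$ is one.
Then $x\mapsto\langle x\zeta,\zeta\rangle$ is a nonzero normal trace on $pRp$.
Choose $q\le p$ with $\tr(q)=1/m$ for some integer $m$, so that $q\zeta\ne0$.
Take $s_1,\dots,s_m\in R$ with $s_i^*s_i=q$ and $\sum_is_is_i^*=1$.
Then $\sum_is_i\zeta s_i^*$ is a nonzero $R$-central vector, a contradiction.

Let $(e_{ab})$ be matrix units for $D$ and put $P=D'\cap R$.
If $\zeta$ is $P$-central, then each $e_{1a}\zeta e_{b1}$ is central for $Pe_{11}=e_{11}Re_{11}$.
So all these vectors vanish and $\zeta=0$.
Thus $L$ has no nonzero $P$-central vector, and by the first paragraph the same holds for all its corners.

We may assume $\eta\ne0$.
The element of least norm in the closed convex hull of the $u\eta u^*$, for $u$ unitary in $P$, is $P$-central and hence zero.
So there is a $u$ with $\mathrm{Re}\langle u\eta u^*,\eta\rangle<\frac12\|\eta\|^2$, that is, $\|u\eta u^*-\eta\|>\|\eta\|$.
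After a small perturbation, $u$ has finite spectrum and its spectral projections $p_j$ have rational traces.
The map $\eta\mapsto\eta^0=\sum_jp_j\eta p_j$ is an orthogonal projection, and $u\eta^0u^*=\eta^0$.
Hence $\|\eta\|<2\|\eta-\eta^0\|$, which gives $\|\eta^0\|^2\le\frac34\|\eta\|^2$.

Now apply the same argument to each $p_j\eta p_j$ over $p_jPp_j$.
After $m$ rounds the squared norm is at most $(\frac34)^m\|\eta\|^2$.
\end{proof}

A vector in $H(v,X)$ has \emph{finite support} if, for some $l$, it is the tensor product of a vector with the trace vector of $\bigotimes_{k\ge l}Q_k$.
A \emph{formal vector} for a word $\bw=(v_1,X_1)\cdots(v_r,X_r)$ is an expression
\[
\xi=\sum_{s=1}^m\xi_1^s\bx\dots\bx\xi_r^s,
\]
where the $\xi_i^s\in H(v_i,X_i)$ are bounded and have finite support.
It defines a vector in $H(\bw)$, and also one in $K_\theta(\bw)$ for every $\theta$.
Given unitaries $u=(u_v)_{v\in V}$ in $M$, we write
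\[
\xi^u=\sum_s(u_{v_1}^*\xi_1^su_{v_1})\bx\dots\bx(u_{v_r}^*\xi_r^su_{v_r})\in H(\bw).
\]
For $p\in R$, we write $p^{(v)}$ for the copy of $p$ in $R_v$.

\begin{proposition}\label{step}
Let $\xi$ be a formal vector for an essential word $\bw$.
Let $D\subset R$ be a finite dimensional subfactor and let $l\ge1$.
There are an integer $k\ge l$ and a partition of unity $p_1,\dots,p_N\in D'\cap R$ with rational traces, such that the unitaries
\begin{equation}\label{gate}
u_v=\sum_{j=1}^Np_j^{(v)}\otimes\lambda_k(a_v)^j\qquad(v\in V)
\end{equation}
satisfy $|\langle y_k\xi^u,\xi^uy_k\rangle|<\frac18$.
\end{proposition}
\begin{proof}
Increasing $l$, we may assume that no $\xi_i^s$ involves any $Q_k$ with $k\ge l$.
Let $\eta=\xi_i^s$ and $v=v_i$.
For any partition and any $k\ge l$ we have $u_v^*\eta u_v=\eta^0+\eta'$, where
\[
\eta^0=\sum_jp_j^{(v)}\eta\,p_j^{(v)},\qquad
\eta'=\sum_{j\ne j'}p_j^{(v)}\eta\,p_{j'}^{(v)}\,\lambda_k(a_v)^{j'-j}.
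\]
Note that $\eta^0$ does not depend on $k$.
It is an average of unitary conjugates of $\eta$, so $\|\eta^0\|_b\le\|\eta\|_b$ and $\|\eta'\|_b\le2\|\eta\|_b$.

Let $\xi'=\sum_s(\xi_1^s)'\bx\dots\bx(\xi_r^s)'$.
We replace the factors of $\xi^u$ by those of $\xi'$ one at a time and use (\ref{bounds}).
This gives a constant $C$, depending only on $\xi$, with
\[
\|\xi^u\|\le C,\qquad\|\xi'\|\le C,\qquad\|\xi^u-\xi'\|\le C\max_{i,s}\|(\xi_i^s)^0\|.
\]
As a bimodule over $R_{v_i}\cong R$, the space $H(v_i,X_i)$ is a multiple of $X_i$, so it has no nonzero central vector.
Apply Lemma \ref{lq} to the vector $\bigoplus_{i,s}\xi_i^s$ in the direct sum of these $R-R$ bimodules.
We get a single partition for which $2C\|\xi^u-\xi'\|<\frac18$, whatever $k\ge l$ may be.

It remains to choose $k$.
Consider the elements
\[
a(c)=a_{v_1}^{c_1}\cdots a_{v_r}^{c_r},\qquad 0<|c_i|<N.
\]
There are finitely many, and none is trivial because $\bw$ is essential.
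By residual nilpotence there is a $k\ge l$ such that they all have nontrivial images in $A_k$.

The bimodule $H(\bw)$ factors as $H'\otimes L^2(Q_k)$, with $Q_k$ acting on both sides of the second factor only.
In this factorization
\[
\xi'=\sum_c\zeta_c\otimes\lambda_k(a(c))\qquad\text{for some }\zeta_c\in H'.
\]
By (\ref{orth}), $\langle y_k\xi',\xi'y_k\rangle=0$.
Therefore $|\langle y_k\xi^u,\xi^uy_k\rangle|\le2C\|\xi^u-\xi'\|<\frac18$.
\end{proof}

\subsection{Passing to the Limit}

\begin{proof}[Proof of Theorem \ref{aut}]
Choose representatives of the irreducible objects in each $\cC_v$.
There are then countably many essential words.
In each $H(v,X)$ choose a countable dense set of bounded vectors of finite support, and consider the formal vectors built from these sets.
They are dense in $K_\theta(\bw)$ for every $\theta$: by (\ref{bounds}), an elementary tensor of bounded vectors can be approximated one factor at a time.
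List all the pairs consisting of an essential word and such a formal vector as $(\bw_n,\xi_n)$, $n\ge1$.
If there is no essential word, take $U_{v,n}=1$.

We construct finite dimensional subfactors $\mathbb C=D_0\subset D_1\subset\cdots$ of $R$, integers
\[
1=l_0\le k_1<l_1\le k_2<l_2\le\cdots,
\]
and unitaries $u_{v,n}$.
We will use the notation
\[
U_{v,n}=u_{v,1}\cdots u_{v,n},\qquad
M_{v,n}=D_n^{(v)}\otimes\Big(\bigotimes_{w\ne v}R_w\Big)\otimes B\otimes\Big(\bigotimes_{k<l_n}Q_k\Big).
\]

Suppose the first $n-1$ stages are complete.
Then $\xi_n^{U_{n-1}}$ is again a formal vector, where $U_{n-1}=(U_{v,n-1})_v$ and $U_{v,0}=1$.
Apply Proposition \ref{step} to it, with $D=D_{n-1}$ and $l=l_{n-1}$.
This gives $k_n$, a partition, and unitaries $u_{v,n}$ of the form (\ref{gate}).
For a family of automorphisms $\theta$, put
\[
c_n(\theta)=\langle y_{k_n}\cdot\xi_n,\ \xi_n\cdot y_{k_n}\rangle,\qquad\text{computed in }K_\theta(\bw_n).
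\]
For $\theta_v=\Ad U_{v,n}$, the bimodule $K_\theta(\bw_n)$ is isomorphic to $H(\bw_n)$ by a unitary sending $\xi_n$ to $\xi_n^{U_n}$.
So $|c_n((\Ad U_{v,n})_v)|<\frac18$.

The new partition lies in $D_{n-1}'\cap R$ and has rational traces.
Hence it lies, together with $D_{n-1}$, in a finite dimensional subfactor of $R$.
We enlarge this subfactor to $D_n$ and choose $l_n>k_n$ so that the following hold.
\begin{enumerate}
\item[(a)] The first $n$ terms of a fixed $\|\cdot\|_2$-dense sequence in $R$ are within $1/n$ of $D_n$.
\item[(b)] If $\varphi_v\in\Aut(M)$ fixes $M_{v,n}$ pointwise for each $v$, then $|c_n((\Ad U_{v,n}\circ\varphi_v)_v)|<\frac14$.
\end{enumerate}
Condition (b) can be met by Lemma \ref{cont}.
Only finitely many vertices occur in $\bw_n$, and as $D_n$ and $l_n$ grow, the automorphisms $\varphi_v$ are forced into any given neighborhood of the identity.

Statements 1 and 2 are clear from (\ref{gate}), since the same partition is used at every vertex.
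We have $U_{v,n}\in M_{v,n}$, and $u_{v,m}$ commutes with $M_{v,n}$ for $m>n$.
So $\Ad U_{v,m}$ agrees with $\Ad U_{v,n}$ on $M_{v,n}$ for all $m\ge n$.
By (a), the union of the $M_{v,n}$ is dense in $M$.
The limit is a trace preserving automorphism of this union, and it extends to $\theta_v\in\Aut(M)$.
This proves statement 3.

The automorphism $\Ad U_{v,n}^*\circ\theta_v$ fixes $M_{v,n}$ pointwise.
By (b), $|c_n(\theta)|<\frac14$ for every $n$.
Suppose that $K_\theta(\bw)$ has a central unit vector $\zeta$, with $\bw$ essential.
Choose $n$ with $\bw_n=\bw$ and $\|\xi_n-\zeta\|<\frac14$.
Since $\langle y_{k_n}\cdot\zeta,\zeta\cdot y_{k_n}\rangle=1$, we get
\[
|c_n(\theta)|\ge1-\tfrac14\big(1+\tfrac54\big)=\tfrac7{16},
\]
a contradiction.
This proves statement 4.
\end{proof}

\section{Bimodules and the Fusion Rule}

We fix the family $\theta$ of Theorem \ref{aut} and write $K=K_\theta$.
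We first show that the twisting keeps every morphism of $\cW$, and then that it keeps nothing else.

\subsection{The Tensor Functor}

Define $\iota_n(\xi)=U_{v,n}^*\xi U_{v,n}$ for $\xi\in H(v,X)$, and let $\iota_n$ be the identity on $H(g)$.
Let $H(\bw)^\omega$ be the Hilbert space ultrapower of $H(\bw)$ along a free ultrafilter $\omega$.
The factor $M$ acts on it termwise, on both sides.

\begin{lemma}\label{J}
For each word $\bw$ there is an isometry $J:K(\bw)\to H(\bw)^\omega$, commuting with the left and right actions of $M$, such that
\[
J(\xi_1\bx\dots\bx\xi_r)=\big(\iota_n\xi_1\bx\dots\bx\iota_n\xi_r\big)_n
\]
for bounded vectors $\xi_i$.
For the empty word, $J$ is the diagonal embedding.
\end{lemma}
\begin{proof}
The inner product of the $n$-th terms of two such sequences is the inner product of the two elementary tensors, computed with $\Ad U_{v,n}$ in place of $\theta_v$.
By Lemma \ref{cont} it converges to their inner product in $K(\bw)$.
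So $J$ is well defined and isometric.

For $\xi\in K(v,X)$ and $x\in M$ we have
\[
\iota_n(x\cdot\xi)=\big(U_{v,n}^*\theta_v(x)U_{v,n}\big)\,\iota_n\xi,
\]
and $U_{v,n}^*\theta_v(x)U_{v,n}\to x$ in $\|\cdot\|_2$.
As $\|\iota_n\xi\|_b=\|\xi\|_b$, the inequalities (\ref{bounds}) show that $J$ commutes with the left action.
The right action is treated in the same way.
\end{proof}

A morphism $T:H(\bw)\to H(\bw')$ of $\cW$ acts termwise on the ultrapowers, and we denote this map by $T^\omega$.

\begin{proposition}\label{functor}
For every morphism $T:\bw\to\bw'$ of $\cW$ there is a unique bimodule map $K(T):K(\bw)\to K(\bw')$ with $JK(T)=T^\omega J$.
This makes $K$ a faithful unitary tensor functor from $\cW$ to $\Bim(M)$.
\end{proposition}
\begin{proof}
We have to show that $T^\omega$ maps $JK(\bw)$ into $JK(\bw')$.
We start with the elementary maps.
For the unitary ones we show that $T^\omega$ maps $JK(\bw)$ onto $JK(\bw')$, which takes care of their adjoints.

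The maps (E1), which include their adjoints, commute with $\iota_n$.

The first map $\mu$ of (E2) satisfies $\mu(\iota_n\xi\bx\iota_n\eta)=\iota_n\mu(\xi\bx\eta)$, because the two inner unitaries cancel.
The vectors $\mu(\xi\bx\eta)$ are bounded and span a dense subspace.
The second map of (E2) sends $(\iota_nx)_n$, for $x\in M$, to the constant sequence $\theta_v^{-1}(x)$.

For (E3), let $\xi$ and $\eta$ be pure vectors at adjacent vertices $v$ and $w$.
By statement 1 of Theorem \ref{aut}, $\iota_n\xi$ is a finite sum of terms $\xi'b$ with $\xi'$ pure and $b\in Q^v$.
Likewise $\iota_n\eta$ is a finite sum of terms $\eta'b'$ with $\eta'$ pure and $b'\in Q^w$.
Elements of $Q$ commute with pure vectors, and $bb'=b'b$.
So the flip sends
\[
\xi'b\bx\eta'b'=(\xi'\bx\eta')bb'\qquad\text{to}\qquad(\eta'\bx\xi')b'b=\eta'b'\bx\xi'b.
\]
Hence it sends $J(\xi\bx\eta)$ to $J(\eta\bx\xi)$.
Pure vectors generate each $K(v,X)$ as a right $M$-module.
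Therefore the vectors $\xi\bx\eta$ generate $K(v,X)\bx K(w,Y)$ as a right $M$-module, and the same holds in the other order.
The claim follows from Lemma \ref{J}.

For (E4), statement 2 of Theorem \ref{aut} gives $\alpha_g(\iota_n\xi)=\iota_n(\alpha_g\xi)$.
So $J(1_g\bx\xi)$ is sent to $J(\alpha_g(\xi)\bx1_g)$.
The other two maps of (E4) involve no twisting.

Now let $\zeta\in K(\bw)$ with $J\zeta=(\zeta_n)_n$.
If $\xi$ and $\eta$ are elementary tensors of bounded vectors for two further words, then
\begin{equation}\label{mult}
J(\xi\bx\zeta\bx\eta)=(\iota_n\xi\bx\zeta_n\bx\iota_n\eta)_n,
\end{equation}
where $\iota_n$ acts on each factor of $\xi$ and $\eta$.
This is the definition of $J$ when $\zeta$ is an elementary tensor of bounded vectors, and by (\ref{bounds}) both sides are continuous in $\zeta$.
It follows from (\ref{mult}) that if $K(T)$ exists, then $K(1\bx T\bx1)$ exists and equals $1\bx K(T)\bx1$.

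Every morphism between words is a linear combination of products of maps $1\bx T\bx1$ with $T$ or $T^*$ elementary.
So $K(T)=J^*T^\omega J$ is defined for all $T$, and $K$ preserves compositions, adjoints and tensor products.
It extends to direct sums and subobjects.
Finally, if $T\ne0$, then the categorical trace of $T^*T$ is a nonzero scalar.
The functor $K$ preserves the diagram computing this scalar, so $K(T)\ne0$.
\end{proof}

\subsection{The Fusion Rule}

\begin{lemma}\label{group}
If $\bw$ has no group letters and $g\ne e$, then $K(\bw g)$ has no nonzero central vector.
\end{lemma}
\begin{proof}
Each $\theta_v$ fixes $B$ pointwise and preserves the product of the remaining tensor factors of $M$.
So, as a $B-B$ bimodule, $K(\bw g)$ is a multiple of the bimodule of the automorphism $\alpha_g|_B$.
This automorphism is a nontrivial permutation of $\text{II}_1$ tensor factors, and hence it is outer.
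\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $M\cong R$, and $K$ is faithful by Proposition \ref{functor}.
By Frobenius reciprocity, $K$ is full as soon as
\[
\Hom_\cW(\emptyset,\bw)\to\Hom(L^2(M),K(\bw))
\]
is onto for every word $\bw$.
By Lemma \ref{decomp} it is enough to check this for a reduced word followed by some $g\in\Gamma$.
If the reduced word is empty and $g=e$, both spaces are $\mathbb C$.
In all other cases the space on the right is zero, by Lemma \ref{group} or by statement 4 of Theorem \ref{aut}.
So $K$ is fully faithful.

It remains to compute $\Hom_\cW(\bw g,\bw'g')$ for reduced words $\bw$ and $\bw'$.
If $g\ne g'$, it is zero by Frobenius reciprocity, (E4) and Lemma \ref{group}.
If $g=g'$, it is isomorphic to $\Hom_\cW(\emptyset,\overline\bw\bw')$, where $\overline\bw$ is $\bw$ reversed with each letter conjugated.

Suppose the vertex sequences of $\bw$ and $\bw'$ do not differ by a shuffle.
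By the normal form $\overline\bw\bw'$ is essential, so this space is zero.

Otherwise, using (E3), we may assume that $\bw=(v,X)\bw_1$ and $\bw'=(v,Y)\bw_1'$, where $\bw_1$ and $\bw_1'$ have the same vertex sequence.
Decompose $\overline X\bx Y$ into irreducibles.
If $Z$ is a nontrivial summand, then $\overline{\bw_1}\,(v,Z)\,\bw_1'$ is essential.
Indeed, by the normal form, a reduced expression in $A$ cannot be equal to a shorter one.
So only the trivial summand contributes, and
\[
\Hom_\cW(\bw,\bw')\cong\Hom(X,Y)\otimes\Hom_\cW(\bw_1,\bw_1').
\]
By induction on the length, this space has dimension $1$ if corresponding letters are isomorphic, and dimension $0$ otherwise.
Together with Lemma \ref{decomp}, this completes the proof.
\end{proof}

\subsection{Subfactors and Examples}

We can restate the theorem for subfactors.
By the category of a finite index subfactor $P\subset R$ we mean the category generated by the $R-R$ bimodule $L^2(R)\bx_PL^2(R)$.

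\begin{corollary}\label{subf}
Let $\Gamma$ act on $\cG$ as above.
For each $v$ let $P_v\subset R$ be a finite index subfactor, with $P_{gv}=P_v$.
Then there are a hyperfinite $\text{II}_1$ factor $M$, an outer action $\alpha$ of $\Gamma$ on $M$, and subfactors $N_v\subset M$ with the following properties.
\begin{enumerate}
\item $N_v\subset M$ is isomorphic to $P_v\otimes R\subset R\otimes R$, and $\alpha_g(N_v)=N_{gv}$.
\item For every finite set $S$ of pairwise adjacent vertices, one automorphism of $M$ carries each $N_v$, $v\in S$, onto $P_v\otimes M^{(v)}$.
In particular adjacent subfactors form commuting squares.
\item The categories of the $N_v\subset M$ and the automorphisms $\alpha_g$ generate the graph wreath product.
In particular the categories at distinct nonadjacent vertices are free.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\cC_v$ be the category of $P_v\subset R$ and put $N_v=\theta_v^{-1}(P_v\otimes M^{(v)})$.
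Statement 1 follows from $M^{(v)}\cong R$ and $\alpha_g\theta_v=\theta_{gv}\alpha_g$.

If $v$ and $w$ are adjacent, then $U_{v,n}$ and $U_{w,m}$ commute for all $n,m$.
So $\theta_v$ and $\theta_w$ commute.
Moreover $\theta_w$ fixes $R_v$ pointwise and preserves $M^{(v)}$.
Hence $\prod_{v\in S}\theta_v$ is an automorphism as in statement 2.

Finally $L^2(M)\bx_{N_v}L^2(M)\cong K(v,L^2(R)\bx_{P_v}L^2(R))$, and statement 3 is Theorem \ref{main}.
\end{proof}

\begin{example}
Take $\Gamma$ trivial.
Label the vertices of any countable graph by numbers in $\{4\cos^2\frac\pi n\mid n\ge3\}\cup[16,\infty)$.
By \cite{J83,WW} and Corollary \ref{subf}, there are irreducible subfactors of $R$ with these indices whose bimodules commute along the edges and are otherwise free.
One can equally put at each vertex one of the $A_n$ categories of \cite{JY}.
\end{example}

\begin{example}
Let $\Lambda$ be any subgroup of a countable group $\Gamma$, and let $\cG$ be the set $\Gamma/\Lambda$ with no edges.
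Let $\cC$ be any countably generated category realized over $R$.
Then $\cW$ is the free wreath product, which may be written as the amalgam
\[
\mathrm{Vec}_\Gamma*_{\mathrm{Vec}_\Lambda}(\mathrm{Vec}_\Lambda\boxtimes\cC).
\]
So $R$ carries an outer action of $\Gamma$ and a copy of $\cC$ which commutes with $\Lambda$ and is free from its other translates.
This answers the question posed in the introduction.
If $\Gamma$ and $\cC$ are finitely generated, then so is $\cW$, and a generating bimodule gives a finite index hyperfinite subfactor.
\end{example}

\begin{remark}
The only property of $A$ used besides its normal form is that it has a separating family of amenable quotients which are invariant under $\Gamma$.
Finite quotients would not do.
A finite index subgroup of $A$ need not contain a $\Gamma$-invariant one when $V$ is infinite.
\end{remark}

\end{document}
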